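\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\s}{{\bullet}}

\begin{document}

\title[Non-hyperoctahedral easy quantum groups]{A short proof of the classification of non-hyperoctahedral easy quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Banica--Curran--Speicher classification of the non-hyperoctahedral easy quantum groups, in the corrected form due to Weber, where the list has 13 members instead of 11. A single descent argument shows that each category involved is generated by some of six fixed partitions. The classifications of the easy groups and of the free quantum groups, on which the earlier proofs rest, become corollaries.
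\end{abstract}

\maketitle

\section*{Introduction}

A compact quantum group is determined by its intertwiners. For the easy quantum groups $S_n\subset G\subset O_n^+$ of Banica and Speicher \cite{bsp} these are spanned by set partitions, so classifying them is a question of combinatorics. The question has a ``hyperoctahedral'' part, with infinitely many solutions, and a ``non-hyperoctahedral'' part, with finitely many. It was answered in the following stages:

\begin{enumerate}
\item Banica and Speicher \cite{bsp} treated the classical and the free cases. Banica and Vergnioux \cite{bve} treated the case $O_n\subset G\subset O_n^+$.

\item Banica, Curran and Speicher \cite{bcs} extended the ``capping'' method of these papers to the non-hyperoctahedral case. Their main result, Theorem 6.5, lists 11 quantum groups.

\item Weber \cite{web} found that one noncrossing category had been overlooked in \cite{bsp}. As a consequence the number 11 is incorrect, and he proved that the right number is 13.

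\item Raum and Weber \cite{rw1}, \cite{rw2} solved the hyperoctahedral case.
\end{enumerate}

Our aim is to prove the main theorem of \cite{bcs}, with Weber's correction, in a simpler way. The original list of 11 is recovered as well, under the extra hypothesis which makes it complete.

The proofs known to us go through several other classifications. Weber's proof, summarized in \cite[Section 2]{rw2}, uses the lists of the noncrossing categories, of the categories containing the basic crossing, and of the half-liberated categories. Further lemmas then show that any non-hyperoctahedral category is of one of these three types. The proof in \cite{bcs}, and its updated version in \cite{ban}, start from the classical and free lists, and examine the gap between each group and its free version by capping.

We use none of these lists. We write a partition as a word, and look at two equal letters which are as close as possible. The main observation (Lemma 3.2) is that \emph{the word itself produces a move, on at most three consecutive letters, which brings these two letters closer}. Once they are neighbors, the word can be simplified. Hence any non-hyperoctahedral category is generated by some of six short words, and it remains to count which sets of these words can occur. The descent is the same for all 13 categories, with or without crossings. It also replaces the separate verifications that each category has the expected generators.

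Several of the tools are borrowed. Capping comes from \cite{bsp}, \cite{bve}, \cite{bcs}, and the word notation from \cite{rw2}, \cite{gwe}. The six generators, the detaching of legs, and the facts in Lemmas 2.4 and 4.1 are essentially those of Weber \cite{web}. Our ``mirroring'' is the formation of a projective partition $qq^*$, as in Freslon and Weber \cite{fwe}. Mang and Weber use this operation in their work on two-colored partitions \cite{mw1}, \cite{mw2}. In particular, the intermediate partition in Lemma 3.2 is a version of their ``bracket'', whose link with half-commutation is pointed out in \cite{mw1}. The generation statement itself is a known consequence of the classification. What we contribute is a direct proof of it, from which the classification follows. All the combinatorics is proved below, and outside results are needed only for passing from categories to quantum groups.

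Section 1 contains the definitions and the 13 examples, and Section 2 the calculus of words. The descent is carried out in Section 3, and the count in Section 4. Section 5 discusses some consequences.

\section*{0. Notation}

Quantum groups are compact matrix quantum groups, taken in their maximal version, with fundamental representation $u$ acting on $\mathbb C^n$.

We write $P(k,l)$ for the set of partitions of $k$ upper and $l$ lower points, called legs, and $NC$ for the set of noncrossing partitions. The symbols $a,b,c,d$ stand for letters, and $v,w,x,y,z$ for words, possibly empty. The word $x$ read backwards is $\bar x$.

\section{Easy quantum groups}

We start with the formalism of \cite{bsp}.

\begin{definition}
A category of partitions is a family of subsets $C(k,l)\subset P(k,l)$ which contains the identity $|\in P(1,1)$ and the semicircle $\sqcap\in P(0,2)$, and is stable under:
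\begin{enumerate}
\item Tensor product: placing two partitions side by side.

\item Composition: stacking two partitions, and erasing the middle row, along with the blocks confined to it.

\item Adjoint: exchanging the two rows.
\end{enumerate}
\end{definition}

Each $p\in P(k,l)$ gives a map $T_p:(\mathbb C^n)^{\otimes k}\to(\mathbb C^n)^{\otimes l}$. Its matrix entry at a pair of multi-indices is $1$ if the indices are constant on each block of $p$, and $0$ otherwise. A quantum group $S_n\subset G\subset O_n^+$ is easy when all the spaces $Hom(u^{\otimes k},u^{\otimes l})$ are spanned by maps of this type.

The next statement collects the only results that we quote. They come from \cite[Theorems 1.10, 3.6 and Proposition 6.4]{bsp}, and the first two rest on Woronowicz's Tannakian duality \cite{wor}.

\begin{theorem}
Fix $n\geq 1$.
\begin{enumerate}
\item For any category $C$ there is a unique quantum group $S_n\subset G\subset O_n^+$ such that $Hom(u^{\otimes k},u^{\otimes l})=span(T_p\,|\,p\in C(k,l))$ for all $k,l$.

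\item Any easy quantum group $G$ comes in this way from the category $C_G$ of all partitions $p$ for which $T_p$ is an intertwiner.

\item If $k+l\leq n$, the maps $T_p$ with $p\in P(k,l)$ are linearly independent.
\end{enumerate}
\end{theorem}

Let $NC_h$ be the set of noncrossing partitions whose blocks all have even size. The class studied in \cite{bcs} is defined as follows.

\begin{definition}
A category $C$ is hyperoctahedral if $C\cap NC=NC_h$. An easy quantum group is non-hyperoctahedral if it comes from a category which is not hyperoctahedral.
\end{definition}

To describe the examples, we number the legs of a partition in cyclic order.

\begin{definition}
We define seven sets of partitions by the following conditions:
\begin{enumerate}
\item $P_s$: no condition.

\item $P_b$: all blocks have size $1$ or $2$.

\item $P_o$: all blocks have size $2$.

\item $P_{s'}$: the number of legs is even.

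\item $P_{b'}=P_b\cap P_{s'}$.

\item $E_b$: the partition is in $P_{b'}$, and each pair joins an odd leg to an even leg.

\item $E_o=E_b\cap P_o$.
\end{enumerate}
The intersections of the first six with $NC$ are denoted $NC_s$, $NC_b$, $NC_o$, $NC_{s'}$, $NC_{b'}$, $NC_\#$.
\end{definition}

These 13 sets are categories, by Proposition 2.2 below. We name their quantum groups as in \cite{web}:
$$\begin{array}{c|ccccccc}
C&P_s&P_b&P_o&P_{s'}&P_{b'}&E_b&E_o\\
\hline
\text{quantum group of }C&S_n&B_n&O_n&S_n'&B_n'&B_n^{\#*}&O_n^*\\
\text{quantum group of }C\cap NC&S_n^+&B_n^+&O_n^+&S_n'^+&B_n'^+&B_n^{\#+}&
\end{array}$$

The category missing from \cite{bsp}, \cite{bcs} is $NC_\#$. In those papers $B_n'^+$ is assigned the category $NC_{b'}$, as here, but the relations given for it are those of $B_n^{\#+}$. See \cite{web}.

\section{Words}

We give each block of a partition its own letter, and write the partition as $x\to y$, where $x$ is the upper row and $y$ the lower row. The names of the letters do not matter. A partition without upper legs is then simply a word.

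A singleton will often be written $\s$, with the convention that \emph{each occurrence of $\s$ is a different letter}. Thus $\s\s=ab$ and $a\s a\s=abac$.

\begin{lemma}
A partition $x\to y$ belongs to a category if and only if the word $\bar xy$ does. In this way, the categories correspond to the sets of words which contain $aa$ and are stable under:
\begin{enumerate}
\item Rotation, from $xy$ to $yx$, and reversal, from $x$ to $\bar x$.

\item Concatenation of two words, written with disjoint sets of letters.

\item Capping: deleting two neighboring legs, and identifying their letters in the rest of the word.
\end{enumerate}
\end{lemma}

\begin{proof}
By composing with a semicircle we can bend the leftmost or the rightmost leg of either row to the other row. This gives the first assertion, and the rotations. Reversal comes from the adjoint, concatenation is the tensor product, and capping is composition with $|\ldots|\sqcup|\ldots|$.

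Conversely, the identity and the semicircle both have word $aa$, and taking the adjoint reverses the word. The tensor product of $x\to y$ and $z\to w$ has word $\bar z\bar xyw$, which is a rotation of $(\bar xy)(w\bar z)$. The word of their composition is obtained from $(\bar xy)(\bar zw)$ by capping away $y\bar z$, from the middle outwards.
\end{proof}

This makes the examples easy to check.

\begin{proposition}
The $13$ sets in Definition 1.4 are categories, and so is $NC_h$.
\end{proposition}

\begin{proof}
Only capping needs an argument. It either removes two legs from one block, or merges two blocks having neighboring legs, of sizes $i,j$, into a block of size $i+j-2$. This creates no crossing, and preserves our conditions on the block sizes and on the number of legs. In $E_b$ the remaining legs keep their parities. A new pair can only join the partners of the two deleted legs, and these partners have opposite parities.
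\end{proof}

We will extract short words from long ones by the following operation, called \emph{mirroring at $x$}.

\begin{lemma}
If $xy$ belongs to a category $C$, then so does $x\bar x'$, where $x'$ is obtained from $x$ by giving new names to the letters which do not occur in $y$.
\end{lemma}

\begin{proof}
The partition $q=(\bar y\to x)$ has word $yx$, so it is in $C$. In $qq^*$ each block meeting $y$ is glued to its own mirror image, and no other gluing occurs. Thus $qq^*=(x'\to x)$, whose word is a rotation of $x\bar x'$.
\end{proof}

As a first application, we restate the hyperoctahedral condition in terms of two words.

\begin{lemma}
Let $C$ be a category.
\begin{enumerate}
\item If some word of $C$ has a singleton, then $\s\s\in C$. In this case $C$ is stable under detaching a leg from its block, so that this leg becomes a singleton.

\item If some word of $C$ has a block of size at least $3$, then $aaaa\in C$.

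\item $C$ is hyperoctahedral if and only if $aaaa\in C$ and $\s\s\notin C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Rotate the word to the form $\s y$, and mirror at $\s$. This gives $\s\s\in C$. Hence $C$ contains the partition $\s\to\s$, and composing with it at a leg detaches that leg.

(2) Rotate the word to the form $awav$, with $a$ occurring in $v$. Mirroring at $awa$ gives $awaa\bar w'a$, which rotates to $aawaa\bar w'$. Mirroring at the initial $aa$ gives $aaaa$.

(3) The condition is clearly necessary, so assume that it holds. Then $C$ contains $a\to aaa$, and hence all the words $a^k$ with $k$ even. A nonempty noncrossing word has a block which is an interval, so up to rotation it is $a^kv$, with $a$ not occurring in $v$. If $k$ is odd this word is not in $C$, since capping would produce a singleton. If $k$ is even it is in $C$ if and only if $v$ is, by capping and concatenation. Induction on the length gives $C\cap NC=NC_h$.
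\end{proof}

\section{Classification: the descent}

Throughout this section $C$ is a non-hyperoctahedral category. We use this assumption only through the following consequence of Lemma 2.4:
\begin{equation}\tag{$*$}
\text{if a word of $C$ has a block of size at least $3$, then $aaaa,\s\s\in C$.}
\end{equation}

\begin{definition}
The basic words are
$$\s,\qquad\s\s,\qquad aaaa,\qquad a\s a\s,\qquad abab,\qquad abcabc.$$
We let $C_0\subset C$ be the category generated by the basic words which belong to $C$.
\end{definition}

We want to prove that $C=C_0$. For this we regard a partition $x\to y$ as a \emph{move}, which acts on consecutive legs of a word, by composition with $|\ldots|\otimes(x\to y)\otimes|\ldots|$. For instance $\s\s$ gives the moves which insert or erase two neighboring singletons. By Lemma 2.1, the moves which reverse two or three legs, not all singletons, correspond to the following five words, up to rotation:
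$$\begin{array}{c|c}
\text{word}&\text{moves}\\
\hline
abab&ab\leftrightarrow ba\\
a\s a\s&a\s\leftrightarrow\s a\\
abcabc&abc\leftrightarrow cba\\
a\s\s a\s\s&a\s\s\leftrightarrow\s\s a\\
ab\s ab\s&ab\s\leftrightarrow\s ba,\quad a\s b\leftrightarrow b\s a
\end{array}$$

We call these moves \emph{flips}. We apply a flip only when each $\s$ in its upper row falls on a singleton of the word. It then just reverses the order of the legs concerned, and the adjoint flip restores the original word.

The next lemma is the heart of the proof.

\begin{lemma}
Let $p=axyav\in C$, where the letters of $axy$ are distinct, $x$ has length $1$ or $2$, and $y$ has even length. Then $C$ contains a flip which takes $p$ to $\bar xayav$.
\end{lemma}

\begin{proof}
If $a$ occurs in $v$, then by $(*)$ we can detach all these occurrences. Next we cap away $y$, two legs at a time, which identifies letters of $y$ only with each other. We obtain a word $axaz\in C$ such that $a$ does not occur in $z$, and a letter of $x$ occurs in $z$ exactly when it is not a singleton of $p$. Mirroring at $axa$ gives
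$$axa\,d\bar x'd\in C,$$
where $d$ is a new letter, and $x'$ is $x$ with the singletons of $p$ renamed.

Now cap the first two legs. If $x=b$ this turns the prefix $aba$ into $b$, and if $x=bc$ it turns the prefix $abca$ into $cb$. In both cases we get
$$\bar xd\,\bar x'd\in C.$$
This is the word of the flip $dx\to\bar x'd$, which takes $p$ to $\bar xayav$.
\end{proof}

The flip obtained in this way is already available in the smaller category.

\begin{lemma}
Any flip which belongs to $C$ belongs to $C_0$.
\end{lemma}

\begin{proof}
The first three words in the table are basic. If one of the last two is in $C$, then $\s\s\in C_0$ by Lemma 2.4 (1). The word $a\s\s a\s\s$ is then obtained from $aa$ by inserting $\s\s$ twice. If $ab\s ab\s\in C$, then $C$ contains the following composition, where the legs about to be flipped are underlined:
$$abc\to a\,\underline{bc\s}\,\s\to\underline{a\s c}\,b\s\to c\s\,\underline{ab\s}\to c\s\s ba\to cba.$$
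So the basic word $abcabc$ is in $C$, hence in $C_0$. Detaching a leg $c$ gives $ab\s ab\s\in C_0$.
\end{proof}

The descent can now be carried out.

\begin{theorem}
A non-hyperoctahedral category is generated by the basic words that it contains.
\end{theorem}

\begin{proof}
Suppose that $C\neq C_0$, and let $M$ be the set of words in $C-C_0$ having the fewest non-singleton legs. This set is stable under rotation.

A nonempty word of $C$ consisting only of singletons is in $C_0$. Indeed, it gives $\s\s\in C_0$ by Lemma 2.4 (1), and if its length is odd it also gives $\s\in C_0$, by capping. Thus the words in $M$ have repeated letters. Choose $p=awav\in M$ with $w$ as short as possible. The letters of $aw$ are then distinct, and there are three cases.

(1) The word $w$ is nonempty. Write $w=xy$, with $x$ of length $1$ or $2$, and $y$ of even length. By Lemmas 3.2 and 3.3, a flip in $C_0$ takes $p$ to $\bar xayav$, and its adjoint takes this word back to $p$. So $\bar xayav$ is in $M$, and so is its rotation $ayav\bar x$. This is impossible, since $y$ is shorter than $w$.

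(2) We have $p=aav$, and $a$ does not occur in $v$. Capping gives $v\in C$, so $v\in C_0$ by minimality. Concatenation with $aa$ gives $p\in C_0$, a contradiction.

(3) We have $p=aav$, and $a$ occurs in $v$. By $(*)$ we have $aaaa,\s\s\in C_0$. Detaching a leg of $p$ gives $a\s v\in C$, so $a\s v\in C_0$ by minimality. Detaching a leg of $aaaa$ gives $\s aaa\in C_0$, which is the word of the move $a\s\to aa$. Applying this move to $a\s v$ gives $p\in C_0$, again a contradiction.
\end{proof}

\section{Classification: the count}

By Theorem 3.4, it remains to see which sets of basic words can occur. Three constraints will be enough.

\begin{lemma}
Let $C$ be a category.
\begin{enumerate}
\item If $abab\in C$, then $abcabc\in C$.

\item If $C$ contains $\s\s$, and one of $\s$, $aaaa$, then $a\s a\s\in C$.

\item If $\s\s\in C$, then $abab\in C$ if and only if both $abcabc$ and $a\s a\s$ are in $C$.
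\end{enumerate}
\end{lemma}

\begin{proof}
(1) Compose $abc\to bac\to bca\to cba$.

(2) Insert two singletons into $aa$, or detach two legs of $aaaa$.

(3) If $abab\in C$, use (1), and detach a leg $b$. For the converse, compose
$$ab\to\underline{ab\s}\,\s\to\underline{\s b}\,a\s\to b\,\underline{\s a}\,\s\to ba\s\s\to ba,$$
where the first flip is $abc\to cba$, and the other two are $\s a\to a\s$.
\end{proof}

\begin{theorem}
The non-hyperoctahedral categories are the $13$ categories in Definition 1.4, and these are distinct.
\end{theorem}

\begin{proof}
Let $C$ be non-hyperoctahedral. We count the possibilities for its set of basic words.

If $\s\s\notin C$, then Lemma 2.4 excludes $\s$, $a\s a\s$ and $aaaa$. By Lemma 4.1 (1) there are at most $3$ possibilities for $abab$ and $abcabc$.

If $\s\s\in C$, then Lemma 4.1 (2) leaves at most $5$ possibilities for $\s$, $aaaa$ and $a\s a\s$, namely four where $a\s a\s\in C$, and one where all three are absent. There are $2$ possibilities for $abcabc$, and Lemma 4.1 (3) then decides whether $abab\in C$.

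By Theorem 3.4 there are therefore at most $3+5\times 2=13$ categories. On the other hand, we can read from Definition 1.4 which basic words lie in our examples:
$$\begin{array}{c|cccc|cc}
&\s&\s\s&aaaa&a\s a\s&abab&abcabc\\
\hline
P_s&+&+&+&+&+&+\\
P_b&+&+&-&+&+&+\\
P_{s'}&-&+&+&+&+&+\\
P_{b'}&-&+&-&+&+&+\\
E_b&-&+&-&-&-&+\\
P_o&-&-&-&-&+&+\\
E_o&-&-&-&-&-&+
\end{array}$$

These seven rows are distinct. Intersecting with $NC$ puts $-$ in the last two columns, and the first six rows then give six further distinct rows. By Lemma 2.4 (3), none of these 13 categories is hyperoctahedral.
\end{proof}

Translating back to quantum groups, we obtain \cite[Theorem 6.5]{bcs}, as corrected in \cite{web}.

\begin{theorem}
For any $n$, the non-hyperoctahedral easy quantum groups are:
\begin{enumerate}
\item $O_n,O_n^*,O_n^+$.

\item $S_n,S_n^+$.

\item $B_n,B_n^+$.

\item $S_n',S_n'^+$.

\item $B_n',B_n'^+$.

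\item $B_n^{\#*},B_n^{\#+}$.
\end{enumerate}
For $n\geq 4$ these $13$ quantum subgroups of $O_n^+$ are distinct.
\end{theorem}

\begin{proof}
The list follows from Theorems 1.2 and 4.2. Now let $n\geq 4$, let $C$ be one of the 13 categories, and let $G$ be its quantum group. It is enough to show that the inclusion $C\subset C_G$ is an equality.

By Theorem 1.2 (3), the categories $C$ and $C_G$ have the same words of length at most $4$. In particular $C_G$ is non-hyperoctahedral, by Lemma 2.4 (3). By Theorem 3.4, we only have to check that $abcabc\notin C$ implies $abcabc\notin C_G$.

If $abcabc\notin C$, then $C$ is one of the six noncrossing examples, so $C_G\subset C_{S_n^+}$. The latter category contains $\s\s$ and $a\s a\s$, and by Theorem 1.2 (3) it does not contain $abab$. By Lemma 4.1 (3), it does not contain $abcabc$ either.
\end{proof}

The table and Theorem 3.4 also give $E_o\cap NC=NC_o$. Hence the categories whose noncrossing part is one of $NC_o,NC_s,NC_b,NC_{s'},NC_{b'}$, which are the five cases considered in \cite{bcs}, give exactly the 11 quantum groups in (1)--(5). The two in (6) have noncrossing part $NC_\#$.

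\section{Concluding remarks}

The free and classical classifications of \cite{bsp}, \cite{web}, with which the earlier proofs begin, now follow in a few lines.

\begin{proposition}
Among all the categories of partitions:
\begin{enumerate}
\item Exactly $7$ are contained in $NC$.

\item Exactly $6$ contain the crossing $abab$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Theorem 4.2 gives six. The only hyperoctahedral one is $NC_h$, by definition.

(2) Theorem 4.2 gives five. If a hyperoctahedral category contains $abab$, then the move $ab\leftrightarrow ba$ sorts any word into a noncrossing one with the same block sizes. So the category must be the set of all partitions with blocks of even size. This set is indeed a category, by the proof of Proposition 2.2.
\end{proof}

In the hyperoctahedral case $(*)$ fails, and legs can no longer be detached. No other finite list of basic words can repair this, since there are uncountably many hyperoctahedral categories \cite{rw1}. Their classification, completed in \cite{rw2}, requires different ideas.

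\end{document}
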